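# Time-dependent scalar vacuum in spherical symmetry: no-go theorems for Cauchy horizons and regular black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronnikov and Shikin showed that a static, spherically symmetric black hole supported by a scalar field has no inner horizon and cannot be regular, whatever the potential. We remove the assumption of staticity. In any dimension $D\ge4$ and for any potential, let an outgoing light ray be future complete, with bounded area and nonpositive ingoing expansion. We prove that every outgoing ray behind it ends at finite advanced time, so that neither a Cauchy horizon nor a null singularity emanates from timelike infinity. For an event horizon and a potential bounded below, completeness need not be assumed. No decay, approach to equilibrium or nondegeneracy is required. In four dimensions, if the ingoing expansion is negative, curvature singularities accumulate at timelike infinity, which excludes regular black holes, static or not. The results on causal structure extend to sigma models, perfect fluids, scalar-tensor and $f(R)$ gravity. In the presence of a charge $Q$ we obtain the sharp bound $\sqrt2\,|Q|$ on the radius of a Cauchy horizon.

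## 1. Introduction

Consider general relativity (GR) with a minimally coupled real scalar field,

$$S=\int d^Dx\,\sqrt{|g|}\,\big[R-(\partial\varphi)^2-2V(\varphi)\big].\tag{1}$$

The causal structures of its static, spherically symmetric solutions have been known since 2001. Gal'tsov and Lemos [1] excluded asymptotically flat regular black holes (BHs) with $V\ge0$. Bronnikov [2] and Bronnikov and Shikin [3] then treated any $V$ and any asymptotics. They proved that if a solution has a static region, its only horizons are the boundaries of that region, and these are simple. Hence a BH has no inner horizon and cannot be regular.

Later no-go theorems cover charged scalar hair [4, 5] and broad classes of scalar-tensor theories [6, 7]. Energy conditions have been used to bound the number of inner horizons of static and rotating BHs [8, 9]. All these results assume stationarity, and Ref. [7] lists a time-dependent scalar field among the ways of evading its theorem. A BH formed in collapse is not stationary, and for a general potential it need not be known to settle down.

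For time-dependent solutions, Christodoulou [10] showed that when $V=0$ no null boundary emanates from timelike infinity $i^+$. The proof uses a monotonicity of the area radius $r$ that is lost where $r^2V>1$. Dafermos [11, 12] established the exterior structure for $V\ge0$. Kommemi's classification [13], which includes the massive field, allows two null boundary components starting from $i^+$: a Cauchy horizon $\mathcal{CH}_{i^+}$ and a singularity $\mathcal S_{i^+}$ on which $r=0$. Their absence is recorded there for the massless neutral field. Recent double-null obstructions to inner horizons and mass inflation [14, 15] are conditional on pointwise inequalities for the source inside the BH. To our knowledge, the time-dependent problem with an arbitrary potential has remained open.

Here we show that both null components are absent for an arbitrary potential. Sec. 2 extracts from the field equations one inequality that does not contain $V$. Sec. 3 derives from it two bounds on the size of a regular region (Theorems 1 and 2), the first of which contains the static theorem of [3]. It then gives the main result, Theorem 3, and a counterpart for cosmological horizons, Theorem 4. Sec. 4 shows that in four dimensions the interior has curvature singularities (Theorem 5). Sec. 5 treats other matter and other theories of gravity. The Appendix tests the hypotheses on exact solutions.

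The method is a second variation argument of Myers type [16], applied to spacelike geodesics of a conformally rescaled metric. The use of a weight in the test function follows Schoen and Yau [17], and the use of penalty terms that blow up at a boundary resembles Gromov's $\mu$-bubbles [18]. We make no claim about Cauchy horizons that emanate from a singular centre.

All fields are smooth and spherically symmetric, the signature is $(-+\dots+)$, and ∎ ends a proof.

## 2. Field equations

Put $D=n+2$ with $n\ge2$, and write

$$ds^2=-2N(u,v)\,du\,dv+r^2(u,v)\,d\Omega_n^2 .\tag{2}$$

The functions $N$ and $r$ are positive on a domain $\mathcal Q$ of the $(u,v)$ plane, and both coordinates grow to the future. The lines $u=\rm const$ are *outgoing rays*, with affine parameter $\int N\,dv$. The lines $v=\rm const$ are *ingoing rays*. Subscripts $u,v$ denote partial derivatives.

The action (1) gives

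$$R_{\mu\nu}=\varphi_{,\mu}\varphi_{,\nu}+\frac2nVg_{\mu\nu},\qquad \nabla^\mu\nabla_\mu\varphi=V_\varphi .\tag{3}$$

Let the indices $a,b$, the operator $\Box$ and the Gaussian curvature $K=(\ln N)_{uv}/N$ refer to the two-dimensional part of (2). Let $R_\perp$ be the eigenvalue of the Ricci tensor along the spheres. Then

$$R_{ab}=Kg_{ab}-\frac nr\nabla_a\nabla_br,\qquad R_\perp=\frac{(n-1)[1-(\nabla r)^2]}{r^2}-\frac{\Box r}{r}.\tag{4}$$

By (3), $R_\perp=2V/n$, and $R_{ab}e^ae^b-R_\perp=(e^a\varphi_{,a})^2$ for any unit spacelike radial vector $e$. Sec. 3 uses only the following consequence: there is a constant $k>0$ such that

$$r^2\big(R_{ab}e^ae^b-R_\perp\big)+n-1\ \ge\ k^2\qquad\text{for all such } e.\tag{5}$$

In the theory (1) we may take $k^2=n-1$, whatever the potential.

Boosting $e$ towards a null direction gives $R_{uu},R_{vv}\ge0$, that is,

$$(r_u/N)_u\le0,\qquad (r_v/N)_v\le0 .\tag{6}$$

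Thus the inequality $r_u\le0$ persists to the future along ingoing rays, and $r_v\le0$ persists along outgoing rays. The same holds for the strict inequalities. On a future complete outgoing ray $r$ is positive and concave in the affine parameter, so $r_v\ge0$ there. The second equation of (4) can be written as

$$(r^{n-1}r_u)_v=(r^{n-1}r_v)_u=\tfrac12Nr^{n-2}\,(r^2R_\perp-n+1).\tag{7}$$

Now introduce the *reduced metric*

$$\hat g=-2\hat N\,du\,dv,\qquad \hat N=N/r^2,\qquad y=1/r,$$

and let $\hat K$ be its Gaussian curvature. The metric (2) equals $y^{-2}(\hat g+d\Omega_n^2)$, and the product metric in brackets has Ricci eigenvalues $\hat K$ and $n-1$. The conformal factor adds to the Ricci tensor the term $ny^{-1}\hat\nabla\hat\nabla y$ and a multiple of the metric. The latter cancels in (5). Hence, along any spacelike geodesic of $\hat g$,

$$\hat K+n\,\ddot y/y\ \ge\ k^2,\tag{8}$$

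where a dot denotes the derivative with respect to the $\hat g$-arc length $\sigma$.

## 3. No-go theorems and global structures

### 3.1. How large can a regular region be?

Let $\mathcal R=[0,U]\times[0,W]$ be a closed rectangle in $\mathcal Q$. Its *past sides* are $v=0$ and $u=0$. Rescaling $u$ and $v$, we make $\hat N=1$ on both of them, so that $u$ and $v$ are $\hat g$-affine parameters there.

For $p=(u,0)$ and $q=(0,v)$, consider the curves from $p$ to $q$ along which $u$ does not increase and $v$ does not decrease. They lie in $\mathcal R$. Let $\ell(u,v)$ be the supremum of their $\hat g$-lengths.

These are the causal curves of the metric $-\hat g$. If $\hat N$ is extended positively to the whole plane, this metric is globally hyperbolic. We can therefore use two standard facts [19]: the Lorentzian distance $\ell$ is continuous, and for $u,v>0$ it is attained on a $\hat g$-spacelike geodesic $\gamma$ (the Avez–Seifert theorem).

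Vary $\gamma$ so that its ends stay fixed or move along affinely parametrized geodesics. If $f$ is the normal component of the variation, the second derivative of the length is $-I[f]$, where

$$I[f]=\int_0^\ell(\dot f^2-\hat Kf^2)\,d\sigma .$$

Put $f=y\chi$ and use (8). Since $y\ddot y\chi^2=(y\dot y\chi^2)^{\cdot}-\dot f^2+y^2\dot\chi^2$, we obtain

$$I[y\chi]\le n\big[y\dot y\chi^2\big]_0^\ell+\int_0^\ell\big[ny^2\dot\chi^2-(n-1)\dot f^2-k^2f^2\big]d\sigma .\tag{9}$$

**Theorem 1 (on the width).** *If $r_0\le r\le r_1$ in $\mathcal R$, then*

$$\ell\le\ell_0\equiv\frac{\pi\sqrt n}{k}\,\frac{r_1}{r_0}.$$

**Proof.** Take $\chi=\sin(\pi\sigma/\ell)$. As $\gamma$ is maximizing, $I[y\chi]\ge0$. Then (9) gives $k^2/r_1^2\le n\pi^2/(\ell^2r_0^2)$. ∎

This contains the static theorem of [2, 3]. Let the two-dimensional metric be $-A\,dt^2+d\rho^2/A$, with $A$ and $r$ depending on $\rho$ only. Between two horizons the tortoise coordinate covers the whole real line. If $A<0$ there, a segment of a $t$-line of any length spans a rectangle within that region, contrary to Theorem 1.

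Next, at a multiple horizon we have $A=A'=0$, and (5) reads $-\frac12r^2A''-nrr''(e^a\rho_{,a})^2\ge k^2$. Since $d\rho$ is null there, $e^a\rho_{,a}$ can be made arbitrarily small. So $A''<0$, and both adjacent regions are nonstatic. It follows that the horizons bounding a static region are simple and that no others exist.

To treat regions in which $r$ may approach zero, we let the ends of $\gamma$ move.

**Lemma.** *Let $\Psi(u)$ and $\Phi(v)$ be smooth on $[0,U)$ and $[0,W)$, vanish at zero and have positive derivatives. Suppose that*

$$2\Psi'(0)\Phi'(0)<1,\tag{10}$$

*and that $F=\ell(u,v)-\Psi(u)-\Phi(v)$ is negative near the sides $u=U$ and $v=W$. Then there is a spacelike geodesic, from a point $p$ of the side $v=0$ to a point $q$ of the side $u=0$, whose length satisfies $\ell>\Psi(p)+\Phi(q)$ and*

$$\int_0^\ell\big[(n-1)\dot y^2+k^2y^2\big]d\sigma\ \le\ y_p^2B_p+y_q^2B_q .\tag{11}$$

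*Here $y_p=y(p)$, $y_q=y(q)$, and the quantities*

$$B_p=\frac{\Psi''}{\Psi'^2}-\frac{n\,r_u}{2r\Psi'}+\frac{n\,r_v}{r}\Psi',\qquad B_q=\frac{\Phi''}{\Phi'^2}-\frac{n\,r_v}{2r\Phi'}+\frac{n\,r_u}{r}\Phi'\tag{12}$$

*are evaluated at $p$ and $q$, respectively.*

**Proof.** Near the past corner a straight segment has length $(1+o(1))\sqrt{2uv}$. By (10), $F>0$ at $u=t\Phi'(0)$, $v=t\Psi'(0)$ for small $t>0$. Also $F\le0$ when $uv=0$. Hence $F$ has a positive maximum at an interior point $(u,v)$. Let $\gamma$ be a corresponding maximizing geodesic.

Move its ends to $(u+\epsilon\alpha,0)$ and $(0,v+\epsilon\beta)$. For small $\epsilon$ the varied curves remain spacelike, and so are admissible. The first variation of the length is $\alpha\dot v(p)-\beta\dot u(q)$, which must equal $\alpha\Psi'+\beta\Phi'$. Together with $-2\dot u\dot v=1$ at the ends, this gives

$$\dot\gamma(p)=\Psi'\partial_v-\frac{\partial_u}{2\Psi'},\qquad \dot\gamma(q)=\frac{\partial_v}{2\Phi'}-\Phi'\partial_u .\tag{13}$$

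The future unit normal to $\gamma$ is $-\dot u\,\partial_u+\dot v\,\partial_v$. The normal components of the two end displacements are therefore $\alpha\Psi'$ and $\beta\Phi'$.

Choose $\alpha=y_p/\Psi'$ and $\beta=y_q/\Phi'$, and take a variation with normal component $f=y$. Its ends move along affinely parametrized null geodesics, so maximality implies

$$-I[y]\le y_p^2\,\Psi''/\Psi'^2+y_q^2\,\Phi''/\Phi'^2 .$$

Now apply (9) with $\chi=1$, and evaluate the boundary terms $ny\dot y=-ny^2\dot r/r$ by (13). The result is (11). ∎

As a first application, we bound the size of a rectangle whose past sides are trapped or marginally trapped. Let $r_c$ be the radius at the past corner, and define

$$\tau_1=\int_0^U\Big(\frac r{r_c}\Big)^{n/2}du,\qquad \tau_2=\int_0^W\Big(\frac r{r_c}\Big)^{n/2}dv,$$

where the integrals run along the past sides. Put $m=k/\sqrt{n-1}$ and $c=\int_0^\infty\cosh^{-2(n-1)}(mx/2)\,dx$.

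**Theorem 2 (on trapped rectangles).** *If $r_v\le0$ on the side $v=0$ and $r_u\le0$ on the side $u=0$, then $\tau_1\tau_2\le2c^2$.*

**Proof.** Define $\Phi$ by

$$\int_0^{\Phi(v)}\frac{dx}{\cosh^{2(n-1)}(mx/2)}=\frac c{\tau_2}\int_0^v\Big(\frac r{r_c}\Big)^{n/2}dv',$$

and define $\Psi$ in the same way on the other side. Both blow up at the far ends. Moreover, $\Psi'(0)=c/\tau_1$, $\Phi'(0)=c/\tau_2$, and (12) gives

$$B_p\le(n-1)m\tanh(m\Psi/2),\qquad B_q\le(n-1)m\tanh(m\Phi/2).$$

If $\tau_1\tau_2>2c^2$, the Lemma applies. Minimizing over functions with given end values, we find

$$\int_0^\ell(\dot y^2+m^2y^2)\,d\sigma\ge m\,\frac{(y_p^2+y_q^2)\cosh m\ell-2y_py_q}{\sinh m\ell}\ge m\,(y_p^2+y_q^2)\tanh\frac{m\ell}2 .$$

Since $\ell>\Psi+\Phi$, this contradicts (11). ∎

For the theory (1) with $D=4$ we have $c=2$, and $r\le r_c$ on both sides by (6). Let $\lambda_1,\lambda_2$ be the physical affine lengths of the sides, with tangents normalized to have scalar product $-1$ at the corner. Then Theorem 2 implies

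$$\lambda_1\lambda_2\le8r_c^2 .$$

Unlike the usual focusing bound, this does not degenerate when the corner is only marginally trapped.

### 3.2. Global structures

Let $H=\{0\}\times[0,\infty)$ be an outgoing ray in $\mathcal Q$. The value $v=\infty$ merely labels its future end. A *strip behind $H$* is a subset $[0,U]\times[v_0,\infty)$ of $\mathcal Q$ with $U>0$.

The boundary $v=\infty$ of a strip is a null segment starting from the future end of $H$. In the Reissner–Nordström metric, and in the usual regular BH metrics, this segment is the Cauchy horizon.

We call $H$ a *BH horizon* if $r\le r_+<\infty$ and $r_u\le0$ on it, and at least one of the following conditions holds.

- **(a)** $H$ is future complete.
- **(b)** Nearby earlier rays escape from $H$. More precisely, there are $r_1>r_+$ and $\delta>0$ such that each ray $u\in[-\delta,0)$ has $r<r_1$ at $v=0$ and first reaches $r=r_1$ at a finite $v(u)$. The rectangles $[u,0]\times[0,v(u)]$ lie in $\mathcal Q$, and on their union $r_u\le0$ and $R_\perp$ is bounded below.

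Condition (b) describes an event horizon, with any asymptotics, when $V$ is bounded below and there are no antitrapped spheres. Condition (a) puts no restriction on $V$. Both survive a shift of the origin of $v$ to the future; in case (b) this is because $v(u)\to\infty$ as $u\to0$.

**Theorem 3 (on Cauchy horizons).** *Let (5) hold. Then there is no strip behind a BH horizon.*

**Proof.** Suppose that $[0,U]\times[0,\infty)\subset\mathcal Q$. We distinguish two cases.

- **Case I.** At some point of the ray $u=U$ we have $r_v\le0$. We move the origin of $v$ to this point.
- **Case II.** On the whole ray $u=U$ we have $r_v>0$. We put $r_0=r(U,0)$.

Rescale $u$ so that $\hat N=1$ on $v=0$, and put $r_2=r(0,0)$.

*Step 1: long outgoing segments.* We claim that there are segments $\{u_j\}\times[0,v_j]$, with $u_j\le0$ and $u_j\to0$, whose affine lengths $\int N\,dv$ tend to infinity and on which

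$$r_2\le r\le r_1,\qquad r_u\le0\le r_v .\tag{14}$$

Under (a), take $u_j=0$, $r_1=r_+$ and $v_j\to\infty$.

Under (b), fix $u<0$. By the mean value theorem there is $u'\in(u,0)$ with

$$-r_u\big(u',v(u)\big)\ge(r_1-r_+)/|u| .$$

On the segment $\{u'\}\times[0,v(u)]$ we have $r\le r_1$, because $r_u\le0$. We also have $r_v>0$, since otherwise (6) would prevent this ray from reaching $r_1$. Thus (14) holds. By (7), $-(r^{n-1}r_u)_v\le CN$ on the segment, with $C$ independent of $u$. Integration shows that its affine length is at least $C_1/|u|-C_2$, with $C_1>0$. Letting $u\to0$ proves the claim.

Consider the rectangles $\mathcal R_j=[u_j,U]\times[0,v_j]$. By (6), $r_u\le0$ in them. Hence $r\le r_1$ in $\mathcal R_j$, and in Case II also $r\ge r_0$.

In each $\mathcal R_j$, replace $v$ by the $\hat g$-affine parameter of the side $u=u_j$. The derivative of this change is 1 at $v=0$, so $r_v(u,0)$ does not depend on $j$. The new range is $[0,W_j]$, with $W_j\ge r_1^{-2}\int N\,dv\to\infty$.

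*Step 2: the function $\Psi$.* In Case I, put

$$\Psi=\ln\frac{U-u_j}{U-u}.$$

Then $\Psi''/\Psi'^2=1$ and $1/\Psi'=U-u$. Since $r_v(U,0)\le0$, the product $r_v\Psi'=r_v(u,0)/(U-u)$ is bounded above.

In Case II, put $\Psi=M(u-u_j)$, where $MU$ exceeds the constant $\ell_0$ of Theorem 1.

In both cases $\ell-\Psi<0$ near $u=U$, and $\Psi'(u_j)$ is bounded uniformly in $j$. Moreover, there is a constant $C_0\ge0$, independent of $j$ and $p$, such that

$$y_p^2B_p\le C_0 .\tag{15}$$

*Step 3: the function $\Phi$.* Put

$$w(x)=k^2\Big(\frac{r_2}{r_1}\Big)^2x-C_0r_1^2,\qquad G(x)=\int_0^x\exp\Big(-\int_0^sw(s')\,ds'\Big)ds .$$

The integrand is Gaussian, so $G(\infty)$ is finite. Define $\Phi$ by

$$G(\Phi(v))=G(\infty)\,v/W_j .$$

Then $\Phi\to\infty$ as $v\to W_j$. Also $\Phi''=w(\Phi)\Phi'^2$, and $\Phi'(0)=G(\infty)/W_j\to0$ as $j\to\infty$. By (12) and (14),

$$y_q^2B_q\le y_q^2\,w(\Phi)\le k^2\Phi/r_1^2-C_0 .\tag{16}$$

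*Step 4: the contradiction.* For large $j$ the condition (10) holds at the past corner of $\mathcal R_j$, and the Lemma applies. The left-hand side of (11) is at least $k^2\ell/r_1^2$. By (15) and (16), the right-hand side is at most $k^2\Phi(q)/r_1^2$. Therefore $\ell\le\Phi(q)$, whereas the Lemma gives $\ell>\Psi(p)+\Phi(q)\ge\Phi(q)$. ∎

In a globally hyperbolic development, an outgoing ray behind $H$ that reached $v=\infty$ would bound a strip. Consequently, *every outgoing ray behind a BH horizon ends at finite advanced time*, as in the Schwarzschild space-time. In the notation of [13],

$$\mathcal{CH}_{i^+}=\mathcal S_{i^+}=\emptyset .$$

The proof does not require $\varphi$ to converge, or even to be bounded, along $H$. Nor does it use a surface gravity or the existence of trapped spheres.

The static theorem also forbids a further horizon beyond a cosmological one, on which $r_u>0$. This statement has a time-dependent version as well.

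**Theorem 4 (on a second horizon).** *Let (5) hold, and let $H$ be a future complete outgoing ray on which $R_\perp$ is bounded above. Then there is no strip behind $H$ in which $r$ is bounded both above and away from zero.*

**Proof.** Suppose that $r_0\le r\le r_1$ in $[0,U]\times[0,\infty)$, and set $\hat N=1$ on the past sides. By completeness, $v$ still ranges over $[0,\infty)$, and $r_v\ge0$ on $H$. Integrating (7), we get $r_u\le C(1+v)$ on $H$.

Take $\Psi=Mu$ with $MU>\ell_0$, and $\Phi=\epsilon\ln(1+v)$. For small $\epsilon$, (10) holds. By Theorem 1, the Lemma then applies to $[0,U]\times[0,W]$ as soon as $\Phi(W)>\ell_0$.

The term $y_p^2B_p$ is bounded independently of $\epsilon$ and $W$, while $B_q\le-1/\epsilon+nC\epsilon/r_0$. For small $\epsilon$ the right-hand side of (11) is negative, which is impossible. ∎

### Special case: three dimensions

For $n=1$ the field equations give (5) only with $k=0$, and Theorem 3 is false. Indeed,

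$$ds^2=-2\,du\,dv+\cos^2u\;d\theta^2,\qquad \varphi=u,\qquad 0<u<\pi/2,$$

solves (3) with $V=0$. Each outgoing ray is complete, has constant $r$ and $r_u<0$, and has a strip behind it. This contrasts with the static problem, where the restriction on horizons is strongest for $D=3$ [3].

## 4. Four-dimensional GR: curvature singularities

Theorem 3 says that the interior ends at finite $v$. We now show that it ends at a singularity. For $D=4$, Eqs. (3) and (4) give

$$(rr_u)_v=(rr_v)_u=\tfrac12N(r^2V-1),\tag{17}$$

$$(r_u/N)_u=-\frac{r\varphi_u^2}{2N},\qquad (r_v/N)_v=-\frac{r\varphi_v^2}{2N},\tag{18}$$

$$(\ln N)_{uv}=NK=-\varphi_u\varphi_v+\frac{N+2r_ur_v}{r^2},\tag{19}$$

$$\varphi_{uv}+\frac{r_u\varphi_v+r_v\varphi_u}{r}=-\tfrac12NV_\varphi .\tag{20}$$

The Kretschmann scalar is

$$\mathcal K=4K^2+\frac8{r^2}\nabla_a\nabla_br\,\nabla^a\nabla^br+\frac4{r^4}\big[1-(\nabla r)^2\big]^2 .$$

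By (18), $\nabla_u\nabla_ur$ and $\nabla_v\nabla_vr$ are both nonpositive. Hence

$$\mathcal K\ge4K^2+4\Big(\frac{\Box r}r\Big)^2+\frac4{r^4}\big[1-(\nabla r)^2\big]^2 .\tag{21}$$

We use the continuation criterion of [11, Sec. 1.3]. Suppose that a solution is defined on a rectangle with its future corner removed. Suppose also that $1/r$, the $C^2$ norm of $r$ and the $C^1$ norms of $\ln N$ and $\varphi$ are bounded there. Then the solution extends to that corner. The estimates below are of the kind used in the extension principles of [11, 13].

**Theorem 5 (on singularities).** *Consider a maximal future development in the theory (1), with $D=4$ and any smooth $V$. Let $H$ be a BH horizon on which $r_u<0$, and let $[0,U]\times\{0\}\subset\mathcal Q$. Then there is a boundary point $(u_*,v_*)$ of $\mathcal Q$, with $0<u_*\le U$ and $v_*<\infty$, such that:*

*(i) $\mathcal K$ is unbounded in every neighbourhood of this point;*

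*(ii) if $V$ is bounded below and $|V_\varphi|\le C(1+|V|)$, then $r\to0$ and $\mathcal K\ge4/r^4$ as this point is approached from its past.*

**Proof.** By Theorem 3, the closed set $([0,U]\times[0,\infty))\setminus\mathcal Q$ is not empty. Let $(u_*,v_*)$ be a point of it with least $u+v$. Then $u_*,v_*>0$, and the rectangle $\mathcal R_*=[0,u_*]\times[0,v_*]$, with its future corner removed, lies in $\mathcal Q$. By (6), throughout $\mathcal R_*$,

$$r_u<0,\qquad N\le C|r_u|,\qquad r_v\le CN .\tag{22}$$

Suppose first that $\inf r=0$ on $\mathcal R_*$. Wherever $r$ is less than its minimum on the side $v=0$, (6) gives $r_v<0$. In that region $r$ decreases in both null directions, so $r\to0$ at the corner. Also $(\nabla r)^2<0$ there, and (21) gives $\mathcal K\ge4/r^4$. Both conclusions hold in this case.

Now suppose that $r\ge r_0>0$ on $\mathcal R_*$. It is enough to obtain a contradiction under either of two assumptions:

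- (i′) $\mathcal K$ is bounded on $\mathcal R_*$;
- (ii′) $V$ satisfies the hypotheses of (ii).

Under (i′), Eqs. (21) and (4) show that $K$ and $V=R_\perp$ are bounded. So $V$ is bounded below under either assumption.

By (17) and (22), $(r|r_u|)_v\le CN\le C'|r_u|$. Gronwall's inequality then bounds $r_u$, and hence $N$. The derivative $r_v$ is bounded above by (22) and below by (17). Integrating (17) once more, we see that $\int N|V|\,du$ and $\int N|V|\,dv$ are uniformly bounded along all rays in $\mathcal R_*$.

The same is true of the integrals of $N|V_\varphi|$. Under (ii′) this is immediate. Under (i′), $(\ln N)_{uv}=NK$ is bounded, and so is $\ln N$. Then (18) bounds $\int\varphi_u^2\,du$, hence $\varphi$, and hence $V_\varphi$.

Let $Z(t)$ be the supremum of $|\varphi_u|+|\varphi_v|$ over the part $u+v\le t$ of $\mathcal R_*$. Integrating (20) along both families of rays, we get

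$$Z(t)\le C+C\int_0^tZ(t')\,dt' .$$

So $\varphi$ is bounded in $C^1$. Equation (19) now bounds $\ln N$ in $C^1$, and (17), (18) bound $r$ in $C^2$. The solution extends to $(u_*,v_*)$, contrary to maximality. ∎

By (22), the ingoing ray $v=v_*$ reaches this point at a finite affine parameter. As $U\to0$ we have $v_*\to\infty$, so the singular points accumulate at the future end of $H$. The hypotheses of (ii) hold, for example, for all polynomial potentials that are bounded below.

Calling a BH *regular* if its curvature invariants are bounded, we obtain the time-dependent form of the corollary in [3].

**Corollary 1.** *For $D=4$ and any potential, the theory (1) has no regular spherically symmetric BH, static or not, with a BH horizon on which $r_u<0$.*

For asymptotically flat collapse with $V\ge0$, the conditions on the horizon hold automatically.

**Corollary 2.** *Let $D=4$ and $V\ge0$. Consider the maximal development of asymptotically flat data with one end and $r_u<0$. Suppose that it has a nonempty future null infinity and contains a trapped sphere. Then no null boundary component emanates from $i^+$ into the BH, and curvature singularities accumulate at $i^+$.*

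**Proof.** Dafermos [11, Sec. 5], [12] showed that under these assumptions $r_u<0$ everywhere, the event horizon extends to $i^+$, and its radius is at most twice the final Bondi mass. Earlier outgoing rays reach $r=\infty$. So the event horizon satisfies (b), and Theorems 3 and 5 apply. ∎

## 5. Generalizations

### 5.1. Other matter in GR. Sigma models and charge

Theorems 1–4 use the field equations only through (5). With $G_{\mu\nu}=T_{\mu\nu}$ and tangential pressure $p_\perp$, we have

$$R_{ab}e^ae^b-R_\perp=T_{ab}e^ae^b-p_\perp .$$

So (5) holds with $k^2=n-1$ whenever *the radial pressure is at least the tangential pressure in every radially moving frame*. This property is additive and does not depend on the cosmological constant. It holds for:

- sigma models with a positive-definite target metric, any potential and fields depending on $(u,v)$;
- Lagrangians $P(X,\varphi)$, where $X=-\frac12(\partial\varphi)^2$ and $\partial P/\partial X\ge0$;
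- perfect fluids with $\varepsilon+p\ge0$ and any equation of state;
- radial null dust.

Theorems 1–4 therefore apply to smooth solutions with any mixture of these sources.

In four dimensions, a Maxwell field of constant charge $Q$ adds $-2Q^2/r^2$ to the left-hand side of (5) and leaves (6) intact.

**Corollary 3.** *Let such a field be present together with neutral matter of the above kinds. Then on every ray $u>0$ of a strip behind a BH horizon,*

$$\lim_{v\to\infty}r\le\sqrt2\,|Q| .$$

**Proof.** The limit exists by (6). If it were larger on some ray $u=U$, then after a shift of $v$ we would have $r\ge r_0>\sqrt2|Q|$ on that ray. Since $r_u\le0$, the same bound would hold in all the rectangles used to prove Theorem 3. There (5) holds with $k^2=1-2Q^2/r_0^2>0$, and that proof gives a contradiction. ∎

### 5.2. Scalar-tensor and $f(R)$ gravity

Consider the Lagrangian $f(\phi)R-h(\phi)(\partial\phi)^2-2\mathcal U(\phi)$. Suppose that in $\mathcal Q$

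$$f>0,\qquad fh+\frac{n+1}{n}f_\phi^2\ge0 .$$

The Einstein-frame metric $f^{2/n}g_{\mu\nu}$ then obeys (5) with $k^2=n-1$. The same holds in vacuum $f(R)$ gravity, with the conformal factor $f_R^{2/n}$, provided $f_R>0$.

The null coordinates, the metric $\hat g$ and the notion of a strip are the same in both frames. Hence, if $H$ is a BH horizon in the Einstein frame, there is no strip behind it in the Jordan frame either. In Jordan-frame terms it suffices that:

- $H$ is complete and has bounded $r$;
- $f$ lies between positive constants on $H$;
- $(fr^n)_u\le0$ on $H$.

No uniform bound on $f$ is needed in the interior. In particular, $f$ may tend to zero or infinity at the boundary of $\mathcal Q$.

## Appendix

### A. The Nariai solution

For $D=4$, constant $r$ and $\varphi$, and constant $V=1/r^2$, the reduced metric is

$$\hat g=-\frac{2\,du\,dv}{(1-uv/2)^2}.$$

The rectangle $[0,U]\times[0,W]$ is regular whenever $UW<2$. So the best constant in the bound $\lambda_1\lambda_2\le8r_c^2$ lies between 2 and 8.

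The ray $u=0$ is a BH horizon in the sense of (a), with $r_u=0$. A ray $u>0$ ends at $v=2/u$, in agreement with Theorem 3. It ends at infinity, however, with bounded curvature. The strict inequality $r_u<0$ in Theorem 5 is therefore necessary.

### B. The Plebański–Hacyan solution

The product of a flat Lorentzian plane and a two-sphere of radius $r$ solves the Einstein–Maxwell equations with $V=1/(2r^2)$ and $Q^2=r^2/2$ [20]. The left-hand side of (5) vanishes identically. Every outgoing ray satisfies (a) and has strips behind it.

Thus the condition $k>0$ in Theorem 3 cannot be weakened to $k\ge0$, and the constant $\sqrt2$ in Corollary 3 is attained.
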